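# Deletion codes over near-optimal alphabets cannot have polynomial rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Correcting a $1-\varepsilon$ fraction of worst-case insertions and deletions with positive rate requires an alphabet of size at least $1/\varepsilon$, and size $O(1/\varepsilon)$ suffices. The known codes over such alphabets have rate $\exp(-\mathrm{poly}(1/\varepsilon))$, whereas alphabets of size $\mathrm{poly}(1/\varepsilon)$ allow rate $\mathrm{poly}(\varepsilon)$. We show that a superpolynomial loss is unavoidable: (i) over alphabets of size $O(1/\varepsilon)$, every code has rate at most $\exp(-2^{\Omega(\sqrt{\log(1/\varepsilon)})})$; and (ii) rate $\varepsilon^C$ requires alphabet size $\varepsilon^{-1-\Omega(1/\log C)}$. Since list decoding from deletions is possible at rate $\Omega(\varepsilon/\log(1/\varepsilon))$ over alphabets of size $O(1/\varepsilon)$, unique and list decoding are separated by a superpolynomial factor in rate.

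## 1. Introduction

This paper concerns the trade-off between rate and alphabet size for codes that correct a $1-\varepsilon$ fraction of *worst-case* insertions and deletions.

Guruswami and Li [GL], building on [GW, BG], gave two efficiently decodable families in this high-noise regime. One has polynomial rate and a polynomially large alphabet. The other has an alphabet of optimal order $1/\varepsilon$, and they point out that its rate is much smaller. The natural goal is a single family with both advantages. We prove that no such family exists, regardless of encoding and decoding time.

### 1.1 Prior Results

Let $k$ denote the alphabet size. The following is known about correcting a $1-\varepsilon$ fraction of errors.

1. For $k=O(1/\varepsilon^3)$ there are codes of rate $\Omega(\varepsilon)$ [GW]. For $k=\mathrm{poly}(1/\varepsilon)$ there are efficiently decodable codes of rate $\Omega(\varepsilon^5)$ [GL].
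2. Positive rate is possible when $\varepsilon>2/(k+1)$ [BG, GL], and more generally when $\varepsilon>2/(k+\sqrt k)$ [BGH]. For $k=\Theta(1/\varepsilon)$ these constructions have rate $\exp(-\mathrm{poly}(1/\varepsilon))$.
3. Positive rate is impossible when $\varepsilon k\le1$. Guruswami, He and Li [GHL] extended this to values of $\varepsilon k$ slightly above $1$.
4. Random codes are list-decodable from deletions at every rate below $1-H_k(1-\varepsilon)$, where $H_k$ is the $k$-ary entropy function [HSS].

When $\varepsilon k$ is a large constant, the rate upper bounds we know of, such as those in [HSS, Yas], leave room for rate $\mathrm{poly}(\varepsilon)$. By item 4, no argument that also applies to list decoding can rule this out.

### 1.2 Our Results and Techniques

**Theorem 1.** *There is an absolute constant $c_0>0$ with the following property. Let $k\ge2$ and $0<\varepsilon<1$. Put*
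$$L=\log(1/\varepsilon),\qquad d=\max\{\log(8\varepsilon k),\sqrt L\},$$
*and assume $d\le c_0L$. If there are arbitrarily long codes over $[k]$ of rate at least $R$ that are decodable from a $1-\varepsilon$ fraction of insertions and deletions, then*
$$R\le\varepsilon^{\,2^{c_0L/d}}.$$

As $\varepsilon\to0$, this gives the following bounds.

1. Alphabet size $O(1/\varepsilon)$, or even $2^{\sqrt L}/\varepsilon$: rate at most $\exp(-2^{\Omega(\sqrt L)})$, which is below every quasi-polynomial function of $\varepsilon$.
2. Alphabet size $\varepsilon^{-1-\eta}$, for small fixed $\eta>0$: rate at most $\varepsilon^{2^{\Omega(1/\eta)}}$. Thus rate $\varepsilon^C$, for fixed $C\ge2$, requires alphabet size $\varepsilon^{-1-\Omega(1/\log C)}$.

*Remark.* Theorem 1 does not match the constructions. For $k$ a large constant times $1/\varepsilon$, it places the optimal value of $\log(1/R)$ between $2^{\Omega(\sqrt L)}$ and $2^{O(L)}$. We do not close this gap, and we do not determine the least exponent $\gamma$ for which $k=\varepsilon^{-\gamma}$ allows polynomial rate.

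The inner codewords of [BG, BGH] oscillate at many widely separated scales, and this is what makes the rate small. We show that a form of this structure is forced. A code of rate $R$ yields a family of words with only $O(\log(k/R))$ dyadic scales, and we argue in three steps.

First, we cover the matches between two words by decreasing curves, one for each unit of their longest common subsequence. At all fine scales, these curves must be almost horizontal or almost vertical. The proof is a multiscale version of the three-permutation argument of Beame and Huynh-Ngoc [BH], which Bukh and Zhou [BZ] extended to words with repeated symbols.

Second, the choice between horizontal and vertical defines a nearly transitive tournament on the occurrences of each symbol. We obtain a long chain of classes of occurrences. As one zooms in on an occurrence, an earlier class reveals information about the symbol at coarser scales than a later class does.

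Third, an entropy inequality shows that doubling the distance along the chain doubles this lead, at a small additive cost. A long chain therefore needs many scales. This step is an information-theoretic relative of the bounds on $s$-increasing sequences studied by Gowers and Long [GoL].

## 2. Preliminaries

Logarithms are to base 2, and $[n]=\{1,\dots,n\}$. The rate of $C\subseteq[k]^n$ is $\log|C|/(n\log k)$. We write $\mathrm{LCS}(W,W')$ for the length of a longest common subsequence. By Levenshtein's equivalence [Lev], distinct codewords of a code decodable from a $1-\varepsilon$ fraction of insertions and deletions have $\mathrm{LCS}\le\varepsilon n$.

All random variables are finite. A *filtration* is a sequence $(X_t)_{t\in\mathbb Z}$ of random variables in which each $X_t$ is a function of $X_{t+1}$. We use two standard facts.

**Lemma 2.** *Let $Y'$ and $U'$ be independent given $\alpha$. If $Y$ is a function of $Y'$ and $U$ is a function of $U'$, then*
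$$I(\alpha;Y'\mid Y,U')\le I(\alpha;Y'\mid Y,U).$$

*Proof.* The two sides equal $H(Y'\mid Y,U')-H(Y'\mid Y,\alpha)$ and $H(Y'\mid Y,U)-H(Y'\mid Y,\alpha)$. ∎

**Lemma 3.** *Number the vertices of a tournament so that the out-degrees satisfy $d_1\le\dots\le d_n$. Call an edge $j\to i$ with $j<i$ a back edge, of length $i-j$. If there are $T$ cyclic triangles, then the back edges have total length at most $2T$.*

*Proof.* We have $T=\binom n3-\sum_i\binom{d_i}2$ and $\sum_id_i=\binom n2$. Hence
$$2T=\sum_i(i-1-d_i)(i-1+d_i).$$
The factor $i-1-d_i$ is the number of back edges entering $i$ minus the number leaving $i$. So $2T$ is the sum of $(i+d_i)-(j+d_j)$ over back edges $j\to i$, and each term is at least $i-j$. ∎

## 3. Long Chains

Fix a random variable $\alpha$, a positive integer $d$ and a real $E\ge0$. Say that a filtration $Y$ *lags* a filtration $X$ if
$$\sum_{t\in\mathbb Z}I(\alpha;Y_{t+d}\mid X_t,Y_{t+d-1})\le E.\tag{1}$$
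Informally, all but $E$ bits of what $Y$ reveals about $\alpha$ were revealed by $X$ at least $d$ steps earlier.

**Theorem 4.** *Let $J\ge1$, and let $X^0,\dots,X^{2^J}$ be filtrations that are independent given $\alpha$. Suppose each $X^i_t$ is trivial for $t\le0$, and that $X^i_t=X^i_r$ determines $\alpha$ for $t\ge r$. Suppose also that $X^{i'}$ lags $X^i$ whenever $i<i'$. If $2^Jd\ge2r$, then $H(\alpha)\le(4J+2)E$.*

*Proof.* For a positive integer $D$, define
$$\Phi_D(X,Y)=\frac1D\sum_{t\in\mathbb Z}I(\alpha;Y_{t+D}\mid X_t,Y_t).$$
Suppose $Y$ lags $X$. Expanding into single steps of $Y$ and applying Lemma 2 gives
$$\Phi_d(X,Y)\le E.\tag{2}$$
In the same way, for any disjoint intervals $(t_j,t'_j]$,
$$\sum_jI(\alpha;Y_{t'_j}\mid X_{t'_j},Y_{t_j})\le E.\tag{3}$$

We claim that if $X,Y,Z$ are three of the given filtrations, in increasing order of index, then
$$\Phi_{2D}(X,Z)\le\tfrac12\Phi_D(X,Y)+\tfrac12\Phi_D(Y,Z)+2E.\tag{4}$$

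Fix a residue class $T$ modulo $2D$, and consider two processes that run through $t\in T$ in increasing order. The first reveals $Z_{t+2D}$ and then $X_{t+2D}$. The second reveals $Z_{t+2D}$, then $X_{t+2D}$, then $Y_{t+2D}$. In each process, the conditional information about $\alpha$ contributed by the steps adds up to $H(\alpha)$.

By Lemma 2, the $X$-steps contribute no more in the second process than in the first. By Lemma 2 and (3), the $Y$-steps contribute at most $E$. Therefore
$$\sum_{t\in T}I(\alpha;Z_{t+2D}\mid X_t,Z_t)\le E+\sum_{t\in T}I(\alpha;Z_{t+2D}\mid X_t,Y_t,Z_t).$$

To bound a term on the right, reveal $Y_{t+D}$, $Z_{t+D}$ and $Z_{t+2D}$ in this order. By the chain rule and Lemma 2, the term is at most
$$I(\alpha;Y_{t+D}\mid X_t,Y_t)+I(\alpha;Z_{t+D}\mid Y_{t+D},Z_t)+I(\alpha;Z_{t+2D}\mid Y_{t+D},Z_{t+D}).$$
The middle terms sum to at most $E$ over $t\in T$, by (3). Averaging over the $2D$ residue classes proves (4).

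Induction on $j$, using (2) and (4), now gives
$$\Phi_{2^jd}(X^i,X^{i+2^j})\le(2j+1)E.$$
Take $j=J$ and $D=2^Jd\ge2r$. At least $D/2$ values of $t$ satisfy $t\le0$ and $t+D\ge r$, and each contributes $H(\alpha)$ to the sum defining $\Phi_D$. Hence $H(\alpha)/2\le(2J+1)E$. ∎

## 4. High Noise

We first prove a statement about arbitrary families of words, and then apply it to codes.

**Theorem 5.** *Let $s,m$ be powers of two with $sm=2^r$. Let $d,J$ be integers with*
$$1\le J\le d,\qquad 3000Jd\le\log s,\qquad r\le2^{J-1}d.$$
*Let $\mathcal W$ be a finite list of words over $[s]$, repetitions allowed, each containing every symbol exactly $m$ times. Then independent uniform entries $W,W'$ of $\mathcal W$ satisfy*
$$\mathbb E\,\mathrm{LCS}(W,W')>2^dm.$$

*Proof.* Set $B=2^d$, $F=B^{20}$ and $N=2^J+1$, and suppose that $\mathbb E\,\mathrm{LCS}(W,W')\le Bm$.

Since $\log s\le r$, the hypotheses give $B\ge2^J\ge6000$. They also give $r+1\le B^2$, $4N\le B^2$ and $s\ge B^{3000}$. By repeating the list, we may assume that $M=|\mathcal W|$ is divisible by $4NB^2$.

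An *occurrence* is an entry of $\mathcal W$ together with a position in it. In the *basic experiment*, we choose $\alpha\in[s]$ uniformly and then choose independent uniform occurrences $x,y,z$ of $\alpha$. Their three entries are independent and uniform, and each position is uniform on $[2^r]$.

Call a pair of words *tame* if its LCS is at most $B^{60}m$. By Markov's inequality, a random pair fails to be tame with probability at most $B^{-59}$.

**Contours.** A *match* between words $W,W'$ is a pair $(a,b)$ with $W[a]=W'[b]$. Its *label* is the maximum length of a sequence of matches that increases strictly in both coordinates and ends at $(a,b)$. There are $\mathrm{LCS}(W,W')$ labels. Of two matches with the same label, neither is strictly larger than the other in both coordinates.

Join the matches with a given label by line segments, in increasing order of $a-b$. Extend this path by rays of slope $-1$ at both ends, and call the result the *contour* of the label. Parametrize it by $\theta=a-b$. Then $a(\theta)$ is nondecreasing and $b(\theta)$ is nonincreasing.

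For $0\le t\le r$, the *level-$t$ blocks* are the dyadic intervals of length $w_t=2^{r-t}$. For $t>r$ they are single positions. Given a match with parameter $\theta$ and a level $t\le r$, consider its contour over the *window* $[\theta-2w_t,\theta+2w_t]$. The changes in $a$ and $b$ over this window have absolute values summing to $4w_t$. At level $t$, the match is

- *flat* if $b$ changes by less than $w_t/F$;
- *steep* if $a$ changes by less than $w_t/F$;
- *oblique* otherwise.

Exchanging the two words exchanges flat and steep. We regard two occurrences $x,y$ of the same symbol as a match between their words.

**Lemma 6.**

*(a) A match cannot be flat at one level and steep at an adjacent level.*

*(b) Let $(a,b)$ be flat at level $t$. If $(a',b')$ has the same label and $a'$ is in the level-$t$ block of $a$, then $|b'-b|<w_t/F$.*

*(c) Fix a label, a level $t$, and a level-$t$ block $I'$ of $W'$. At most $6F$ level-$t$ blocks $I$ of $W$ are such that $I\times I'$ contains a match that has this label and is oblique at level $t$. The same holds with the words exchanged.*

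*Proof.* (a) Otherwise both coordinates would change by less than $2w/F$ over the smaller window, whose length is $4w$.

(b) The coordinate $a$ changes by more than $w_t$ over each half of the window. So $(a',b')$ lies within the window.

(c) The parameters with $\min I'\le b(\theta)\le\max I'$ form an interval $P$, over which $b$ changes by less than $w_t$. Choose one oblique match from each box $I\times I'$ being counted. A parameter interval of length $4w_t$ contains at most five chosen matches. Hence at most ten of their windows are not contained in $P$, and each parameter lies in at most five windows. Each window inside $P$ accounts for a change of at least $w_t/F$ in $b$. The count is therefore at most $5F+10\le6F$. ∎

**Oblique matches are rare.** An occurrence is *dense at level $t$* if its level-$t$ block contains at least $B^{400}w_t/s$ copies of its symbol.

**Lemma 7.** *Fix a level $t\le r$. In the basic experiment, the probability that $x$ and $y$ are both dense and $(x,y)$ is oblique at level $t$ is at most $B^{-25}$.*

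*Proof.* All blocks and all obliqueness conditions below refer to level $t$. Let $I,I'$ be the blocks of $x,y$, and suppose they contain $u,v$ copies of $\alpha$. Let $j(I,I')$ be the number of labels that have an oblique match in $I\times I'$. Put $\delta=B^{-26}$.

One label covers at most $u+v$ of the $uv$ matches of the symbol $\alpha$ in $I\times I'$. If $j(I,I')<\delta\min(u,v)$, then at most $2\delta uv$ of these matches are oblique. This case contributes probability at most $2\delta$.

For a power of two $\nu$, let $\mathcal E_\nu(x,y)$ be the event that
$$y\text{ is dense},\qquad\nu\le v<2\nu,\qquad j(I,I')\ge\delta v.$$
By symmetry between $x$ and $y$, the remaining case contributes at most $2\sum_\nu\Pr[\mathcal E_\nu]$. Given $x$, the occurrences $y,z$ are independent and identically distributed. Cauchy–Schwarz therefore gives
$$\Pr[\mathcal E_\nu]^2\le\Pr[\mathcal E_\nu(x,y)\text{ and }\mathcal E_\nu(x,z)].\tag{5}$$

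Fix three pairwise tame words. We count the position triples that satisfy the event on the right of (5), out of the $sm^3$ triples with a common symbol.

Consider a block triple $(I,I',I'')$ containing at least one such position triple. Let $j'(I',I'')$ be the number of labels that have any match in $I'\times I''$. Both $I'$ and $I''$ contain $\nu$ copies of a common symbol, so $j'(I',I'')\ge\nu$. Also $j(I,I'),j(I,I'')\ge\delta\nu$, and density gives $w_t\le2\nu sB^{-400}$. The number of position triples counted in this block triple is thus at most
$$w_t(2\nu)^2\le8\nu^3sB^{-400}\le8sB^{-348}\,j(I,I')\,j(I,I'')\,j'(I',I'').\tag{6}$$

The product of the last three factors counts triples of labels. We bound the number of block triples in which a fixed label triple is counted. Any two such block triples agree in some coordinate. Otherwise two coordinates would move in the same direction, giving two matches with the same label of which one is strictly larger in both coordinates. Once one coordinate is fixed, Lemma 6(c) leaves at most $(6F)^2$ choices for the other two. So a label triple is counted at most $108F^2$ times.

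There are at most $(B^{60}m)^3$ label triples. Summing (6) shows that at most $864B^{-128}sm^3$ position triples are counted. Including the probability that some pair of words is not tame, (5) gives
$$\Pr[\mathcal E_\nu]^2\le864B^{-128}+3B^{-59}\le B^{-58}.$$
There are at most $r+1\le B^2$ values of $\nu$. The total probability is at most $2B^{-26}+2B^{-27}\le B^{-25}$. ∎

**Ordering the occurrences.** Let $\tau(x)$ be the least $t$ such that $x$ is dense at all levels $t,\dots,r$. Every occurrence is dense at level $r$ and none is dense at level $0$, so $1\le\tau(x)\le r$. Fix a value $t_0$ taken by at least a $B^{-2}$ fraction of all occurrences.

An occurrence with $\tau(x)=t_0$ is not dense at level $t_0-1$. Its level-$t_0$ block therefore contains fewer than
$$2B^{400}m2^{-t_0}\tag{7}$$
copies of its symbol.

Let $\Sigma$ be the set of symbols that have at least $Mm/(2B^2)$ occurrences with $\tau=t_0$. For $\alpha\in\Sigma$, choose a set $U_\alpha$ of exactly that many such occurrences, and put $n_1=Mm/(4NB^2)$. Then
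$$|\Sigma|\ge s/B^3,\qquad|U_\alpha|=2Nn_1,\qquad n_1\ge Mm/B^4.\tag{8}$$

Call a pair of distinct $x,y\in U_\alpha$ *decided* if it is not oblique at any level $t_0,\dots,r$. By Lemma 6(a), a decided pair is flat at all these levels or steep at all of them. Define a tournament on $U_\alpha$ by directing $x\to y$ when $(x,y)$ is decided and flat. Direct the undecided pairs arbitrarily.

Sort $U_\alpha$ by decreasing out-degree and cut it into $2N$ intervals of length $n_1$. Call the first, third, fifth, … intervals the *classes* $U^0_\alpha,\dots,U^{N-1}_\alpha$.

In the *class experiment*, we choose $\alpha\in\Sigma$ uniformly and then choose independent uniform $x^i\in U^i_\alpha$. By (8), for $i\ne i'$, any event concerning $(x^i,x^{i'})$ has probability at most $B^{11}$ times that of the same event for $(x,y)$ in the basic experiment.

**Lemma 8.** *For $i<i'$, the pair $(x^i,x^{i'})$ is flat at all levels $t_0,\dots,r$, except with probability at most $2B^{-7}$.*

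*Proof.* In the basic experiment, $x,y$ form an undecided pair of $U_\alpha$ with probability at most $B^{-23}$, by Lemma 7.

Fix three pairwise tame words, and consider position triples for which $(x,y)$, $(y,z)$ and $(z,x)$ are all flat at level $r$. Such a triple is determined by its three labels. Indeed, two triples with the same labels agree in one coordinate, as in the proof of Lemma 7. Lemma 6(b) at level $r$ then forces agreement in the next coordinate around the cycle, and then in the last. So there are at most $B^{180}m^3$ such triples.

It follows that, in the basic experiment, $x\to y\to z\to x$ is a cyclic triangle of $U_\alpha$ with probability at most
$$3B^{-23}+3B^{-59}+B^{180}/s\le B^{-22}.$$
If $T_\alpha$ is the number of cyclic triangles in $U_\alpha$, then $3\sum_\alpha T_\alpha\le B^{-22}s(Mm)^3$.

An edge from $U^{i'}_\alpha$ to $U^i_\alpha$ is a back edge of length at least $n_1$. By Lemma 3 and (8),
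$$\Pr[x^{i'}\to x^i]\le\frac{2\sum_\alpha T_\alpha}{|\Sigma|\,n_1^3}\le B^{-7}.$$
The pair $(x^i,x^{i'})$ is undecided with probability at most $B^{11}B^{-23}$. Adding the two bounds proves the lemma. ∎

**Flatness implies lag.** Define a filtration $X^i$ from $x^i$ as follows. It is trivial for $t<t_0$. For $t\ge t_0$, the variable $X^i_t$ consists of the entry of $\mathcal W$ and the level-$t$ block that contain $x^i$. These filtrations are independent given $\alpha$.

**Lemma 9.** *For $i<i'$, the filtration $X^{i'}$ lags $X^i$ with $E=430d$.*

*Proof.* Write $x=x^i$, $y=x^{i'}$, $X=X^i$ and $Y=X^{i'}$. Let $V$ be the pair of entries containing $x,y$, and let $\Lambda$ be the label of $(x,y)$. Jensen's inequality and the comparison with the basic experiment give
$$H(\Lambda\mid V)\le\log(B^{11}\cdot Bm)=\log m+12d.\tag{9}$$

For $t_0\le t\le r$, we can guess $Y_{t+d}$ from $(V,\Lambda,X_t)$. Take the first match with label $\Lambda$ whose first coordinate lies in the level-$t$ block of $x$. Output the level-$(t+d)$ block of its second coordinate.

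By Lemma 6(b), the guess is correct unless $(x,y)$ is not flat at level $t$, or $y$ is at distance less than $w_t/F$ from another level-$(t+d)$ block. The latter event is impossible when $t+d>r$. Otherwise it has probability at most $2B/F$ in the basic experiment, and hence at most $2B^{-8}$ in the class experiment. By Lemma 8, the guess fails with probability at most $B^{-6}$.

Fano's inequality bounds $H(Y_{t+d}\mid V,\Lambda,X_t)$ by $2B^{-3}+rB^{-6}$. Therefore
$$\sum_{t=t_0}^rH(Y_{t+d}\mid V,\Lambda,X_t)\le1.\tag{10}$$

Set $\Pi_{t_0}=(V,X_{t_0})$, and set $\Pi_t=(X_t,Y_{t+d-1})$ for $t>t_0$. Each $\Pi_t$ determines $V$, and $\Pi_{t+1}$ determines $(\Pi_t,Y_{t+d})$. The chain rule gives
$$\sum_{t=t_0}^rI(\Lambda;Y_{t+d}\mid\Pi_t)\le H(\Lambda\mid V).$$
Together with (9) and (10), this yields
$$\sum_{t=t_0}^rH(Y_{t+d}\mid\Pi_t)\le\log m+12d+1.$$

On the other hand, $x$ and $y$ are independent given $\alpha$. The corresponding sum conditioned on $\alpha$ therefore telescopes:
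$$\sum_{t=t_0}^rH(Y_{t+d}\mid\Pi_t,\alpha)=H(y\mid\alpha,\text{entry of }y)\ge\log n_1-\log M\ge\log m-4d.$$
Subtracting shows that the terms of (1) with $t_0<t\le r$ sum to at most $17d$. The terms with $t>r$ vanish.

By Lemma 2, the terms with $t\le t_0$ sum to at most
$$I(\alpha;Y_{t_0+d})\le I(\alpha;Y_{t_0})+d.$$
We have $H(Y_{t_0})\le\log M+t_0$. By (7) and (8),
$$H(Y_{t_0}\mid\alpha)\ge\log n_1-\log(2B^{400}m2^{-t_0})\ge\log M+t_0-404d-1.$$
Thus $I(\alpha;Y_{t_0})\le405d$, and the whole sum in (1) is at most $423d$. ∎

Theorem 4 now applies to $X^0,\dots,X^{2^J}$. It gives
$$\log s-3d\le\log|\Sigma|=H(\alpha)\le(4J+2)\cdot430d.$$
Hence $\log s\le2583Jd$, contradicting $\log s\ge3000Jd$. This proves Theorem 5. ∎

### 4.1 Bounding the rate

*Proof of Theorem 1.* We may assume $0<R\le1$. Let $C\subseteq[k]^n$ be one of the given codes, with $n$ large. Put $\ell=\lceil(8k/R)^2\rceil$, and divide the first $\ell\lfloor n/\ell\rfloor$ positions into segments of length $\ell$.

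Record for each codeword the number of copies of each symbol in each segment. The number of possible records is at most
$$(\ell+1)^{kn/\ell}\le2^{Rn/2}.$$
So there is a subcode $C'$ of size at least $2^{Rn/2}$ whose codewords all have the same record.

Two independent uniform codewords of $C'$ have expected LCS at most $\varepsilon n+n/|C'|$. Common subsequences of corresponding segments can be concatenated. For large $n$, there is therefore a segment on which the two codewords have expected LCS at most $2\varepsilon\ell$.

The restrictions of $C'$ to this segment all have the same symbol counts, so each count is at most $2\varepsilon\ell$. Let $m$ be the largest power of two not exceeding $\ell/(2k)$. Symbols with count below $m$ fill at most half the segment. Hence at least $1/(4\varepsilon)$ symbols have count at least $m$.

Let $s$ be the largest power of two not exceeding $1/(4\varepsilon)$. Choose $s$ of these symbols, and in each restricted codeword keep only the first $m$ copies of each. This gives a list $\mathcal W$ of the form required by Theorem 5, with
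$$\log s\ge L-3,\qquad r=\log(sm)\le\log\ell,\qquad\mathbb E\,\mathrm{LCS}\le2\varepsilon\ell\le8\varepsilon km\le2^{\lceil d\rceil}m.$$

Put $J=\lfloor\log s/(3000\lceil d\rceil)\rfloor$. Since $d\ge\sqrt L$ and $\log s\le L$, we have $J\le\lceil d\rceil$. If $c_0$ is small enough, then $L/d\ge1/c_0$ and $d\ge1/c_0$ imply $J\ge L/(4000d)\ge1$.

The conclusion of Theorem 5, with $\lceil d\rceil$ in place of $d$, fails for $\mathcal W$. Its last hypothesis must therefore fail, which gives
$$2^{J-1}d<r\le2\log(9k/R).$$
Since $\log k\le L+d\le2L$,
$$\log(1/R)\ge2^{J-2}d-3L\ge L\left(\frac{2^{L/(4000d)}}{4L/d}-3\right)\ge L\,2^{c_0L/d}.$$
The last inequality holds for all $L/d\ge1/c_0$ once $c_0$ is sufficiently small. ∎

### 4.2 Unique decoding versus list decoding

**Corollary 10.** *Fix $A\ge8$ and let $k=\lceil A/\varepsilon\rceil$. As $\varepsilon\to0$, list decoding from a $1-\varepsilon$ fraction of deletions is possible over $[k]$ at rate $\Omega(\varepsilon/\log(1/\varepsilon))$. Unique decoding from the same fraction requires rate at most $\exp(-2^{\Omega(\sqrt{\log(1/\varepsilon)})})$.*

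*Proof.* We have
$$1-H_k(1-\varepsilon)\ge\frac{\varepsilon(\ln(\varepsilon k)-1)}{\ln k}\ge\frac{\varepsilon}{\ln k},$$
so the first assertion follows from item 4 of Section 1.1. For small $\varepsilon$ we have $d=\sqrt L$ in Theorem 1, which gives the second. ∎
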